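\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Step}[1]{\par\smallskip\noindent\textbf{Step #1}:\enspace\ignorespaces}

\begin{document}

\title[A Short Proof of Sparsity for Fixed Tail Length]
{A Short Proof that Post-Critically Finite Maps on $\PP^n$ with Fixed
Tail Length are Sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $d\ge3$. Ingram, Ramadas and Silverman proved that the
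post-critically finite maps of tail length at most~$2$ are not Zariski
dense among the degree~$d$ endomorphisms of~$\PP^n$. We give a short
proof that uses only textbook algebraic geometry and one explicit
polynomial map. The same argument works for every fixed tail length.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:introduction}

On the projective line, the maps all of whose critical orbits are
finite form a Zariski dense set in each degree~$d\ge2$
\cite[Theorem~A]{DeMarco}. Their higher dimensional counterparts, first
studied by Forn{\ae}ss and Sibony~\cite{FS}, are much rarer. The first
theorem to this effect is due to Ingram, Ramadas and
Silverman~\cite{IRS}, and the purpose of this note is to give a simple
proof of it.

Throughout, $\FF$ is an algebraically closed field of
characteristic~$0$, and
\[
  \End_d^n:=\{\text{morphisms $f=[f_0,\ldots,f_n]:\PP^n\to\PP^n$
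  with $\deg f_i=d$}\}.
\]
This is an open subset of the projective space~$\PP^N$ of coefficients,
so it is irreducible. A statement holds for \emph{general}~$f$ if it
holds on a non-empty Zariski open subset of~$\End_d^n$.

\begin{definition}
Let $f\in\End_d^n$ with $d\ge2$, and let
$J_f=(\partial f_i/\partial x_j)$ be its Jacobian matrix. We call
\[
  \Crit_f:=\{x\in\PP^n:\det J_f(x)=0\}
\]
the \emph{critical locus} of~$f$. Since~$f$ is finite and the
characteristic is~$0$, the form~$\det J_f$ is non-zero, and~$\Crit_f$ is
a hypersurface.
\end{definition}

\begin{definition}
We call~$f$ \emph{post-critically finite} (PCF) when
\begin{equation}
  \label{eqn:PCF}
  f^{k+\ell}(\Crit_f)\subseteq f^\ell(\Crit_f)
\end{equation}
holds for some $k\ge1$ and $\ell\ge0$. The minimal pair~$(k,\ell)$ is
the \emph{type} of~$f$, and its second entry is the \emph{tail length}.
\end{definition}

\begin{theorem}
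\label{theorem:main}
Fix $n\ge2$, $d\ge3$ and $\ell\ge0$. There is a non-empty Zariski open
set $U\subseteq\End_d^n$ such that \eqref{eqn:PCF} fails for every
$f\in U$ and every $k\ge1$. In particular, a single proper Zariski
closed subset of~$\End_d^n$ contains the PCF maps of type~$(k,\ell)$
for all~$k$.
\end{theorem}

For $\ell\le2$ this is the main result \cite[Theorem~3]{IRS}, and for
arbitrary~$\ell$ it is \cite[Conjecture~4]{IRS}.\footnote{Numbering and
descriptions of proofs in~\cite{IRS} refer to the arXiv version.}

\begin{remark}
What is new here is the proof. Gauthier, Taflin and Vigny~\cite{GTV}
have shown more, namely that for $n,d\ge2$ the set of all PCF maps is
not Zariski dense; see also~\cite{GT} for related sparsity results. The
proof in~\cite{GTV} combines height inequalities, arithmetic
equidistribution, bifurcation currents and blenders. We do not recover
that theorem, since we need $d\ge3$ and our set~$U$ depends on~$\ell$.
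Earlier, Fakhruddin~\cite{Fakhruddin} showed that a very general
endomorphism has no proper preperiodic subvariety of positive
dimension. That result discards countably many closed sets, so it does
not by itself give Theorem~\ref{theorem:main}.
\end{remark}

\begin{remark}
The plan of the proof comes from~\cite{IRS}: for general~$f$, the
variety~$\Crit_f$ is of general type, it is birational
to~$f^\ell(\Crit_f)$, and a hypersurface of general type cannot be
periodic. The three parts are simplified as follows.
\begin{enumerate}
\item
In~\cite{IRS}, general type is deduced, following Starr, from the
theorem that the generic determinantal variety has canonical
singularities. We observe instead that~$\Crit_f$ is birational to a
smooth complete intersection in~$\PP^n\times\PP^n$, and apply
adjunction.
\item
Birationality takes up Sections~5--8 of~\cite{IRS}. It rests on two
multiplicity lemmas, an inductively built hyperplane arrangement, a
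degeneration over a power series ring, and a further perturbation
argument for~$\ell=2$. We replace all of these by Nakayama's lemma and
a first order computation with the map
\[
  (z,y_2,\ldots,y_n)\longmapsto
  (z^d+z^{d-1}+y_2+\cdots+y_n,\;y_2^d,\ldots,y_n^d),
\]
which serves for every~$\ell$. This is the main new point.
\item
Periodicity is excluded by a standard degree count, without finiteness
of automorphism groups or Northcott's theorem.
\end{enumerate}
No result of~\cite{IRS} or~\cite{GTV} is used.
\end{remark}

Sections~\ref{section:generaltype}, \ref{section:map}
and~\ref{section:proof} carry out these three parts in order.

\section{A general critical locus is of general type}
\label{section:generaltype}

Recall that an irreducible variety is of \emph{general type} if it is
birational to a smooth projective variety~$X$ such that, for some
$r\ge1$, the ratios of global sections of~$\omega_X^{\otimes r}$
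generate the function field~$\FF(X)$.

We use Bertini's theorem in the following form. On a smooth irreducible
projective variety~$Y$ over~$\FF$, a general $s$-tuple of members of a
base-point-free linear system of ample divisors cuts out a smooth
irreducible subvariety of codimension~$s$, provided that $s<\dim Y$.
(Apply \cite[Corollaries~III.10.9 and~III.7.9]{Hartshorne} repeatedly.)

The next statement is contained in \cite[Theorem~14]{IRS}; Olechnowicz
and Weinreich~\cite{OW} prove irreducibility in all characteristics.
The device of resolving a determinantal variety by recording a kernel
vector is classical \cite[Chapter~II]{ACGH}.

\begin{proposition}
\label{proposition:generaltype}
Let $n\ge2$ and $d\ge3$. For general $f\in\End_d^n$, the
variety~$\Crit_f$ is irreducible and of general type.
\end{proposition}

\begin{proof}
For a form~$P(x)$ of degree~$d$, put
$DP:=\sum_{j=0}^n v_j\,\partial P/\partial x_j$. The forms~$DP$ make up
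a linear system on $\PP^n\times\PP^n$ of ample divisors of
bidegree~$(d-1,1)$. It has no base points, because
\[
  D(L^d)=d\,L(x)^{d-1}L(v)
\]
for every linear form~$L$, and~$L$ can be chosen to be non-zero at any
given~$x$ and~$v$. Now consider
\[
  X:=\{Df_0=\cdots=Df_n=0\}
   =\{(x,v)\in\PP^n\times\PP^n:J_f(x)v=0\}.
\]
The~$Df_i$ range independently over our linear system, and $n+1<2n$. So
for general~$f$, Bertini's theorem says that~$X$ is a smooth
irreducible complete intersection of dimension~$n-1$.

The first projection~$\pi$ maps~$X$ onto~$\Crit_f$, which is therefore
irreducible. The fibers of~$\pi$ are linear spaces and
$\dim X=\dim\Crit_f$, so the general fiber is a point. Hence
$\pi:X\to\Crit_f$ is birational. By adjunction,
\[
  \omega_X\cong\Ocal_X(-n-1,-n-1)\otimes\Ocal_X(d-1,1)^{\otimes(n+1)}
  \cong\pi^*\Ocal(e),
\]
where $e=(n+1)(d-2)\ge1$. Thus every form of degree~$e$ in~$x$ gives a
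section of~$\omega_X$, and the ratios of these sections generate
$\FF(\Crit_f)=\FF(X)$.
\end{proof}

\section{A map with a one-point critical fiber}
\label{section:map}

In this section we show that for general~$f$, the iterate~$f^\ell$ is
injective on a non-empty open subset of~$\Crit_f$. It will be enough to
examine one fiber of one map.

\begin{lemma}
\label{lemma:example}
Let $n,d\ge2$ and $\ell\ge1$. There exist $F\in\End_d^n$ and
$q\in\PP^n$ such that the scheme
\[
  Z:=\{\det J_F=0\}\cap(F^\ell)^{-1}(q)
\]
is a single reduced point.
\end{lemma}

\begin{proof}
Give $\AA^n=\{x_0\ne0\}$ the coordinates~$z$ and $y=(y_2,\ldots,y_n)$.
Products and powers of vectors are taken coordinatewise. Let
\[
  g(z)=z^d+z^{d-1},\qquad \sigma(y)=y_2+\cdots+y_n,
\]
and define
\[
  F(z,y)=\bigl(g(z)+\sigma(y),\;y^d\bigr).
\]
The leading forms $z^d,y_2^d,\ldots,y_n^d$ vanish simultaneously only
at the origin. So~$F$ extends to an element of~$\End_d^n$ with
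$F^{-1}(\AA^n)=\AA^n$. On~$\AA^n$ we have
\begin{equation}
  \label{eqn:jacobian}
  \det J_F=d^n\,g'(z)\,(y_2\cdots y_n)^{d-1}.
\end{equation}

\Step1
The derivative $g'(z)=z^{d-2}(dz+d-1)$ has a simple root at
$c=-(d-1)/d$ and no roots outside~$\{0,c\}$. If~$u/w$ is a fraction in
lowest terms, then so is $g(u/w)=u^{d-1}(u+w)/w^d$. Hence the
iterate~$g^j(c)$ has denominator~$d^{d^j}$, and in particular
\begin{equation}
  \label{eqn:orbit}
  g^j(c)\notin\{0,c\}\quad\text{for all $j\ge1$.}
\end{equation}

\Step2
We have $F^j(z,y)=\bigl(G_j(z,y),y^{d^j}\bigr)$, where
$G_1=g(z)+\sigma(y)$ and $G_{j+1}=g(G_j)+\sigma(y^{d^j})$. For $j\ge1$
the last summand has no constant or linear term. So by induction,
\begin{equation}
  \label{eqn:taylor}
  G_\ell(z,y)\equiv
  g^\ell(z)+\sigma(y)\prod_{j=1}^{\ell-1}g'\bigl(g^j(z)\bigr)
  \pmod{(y_2,\ldots,y_n)^2}.
\end{equation}
Put $m=d^\ell$, let~$\mu_m$ be the group of $m$th roots of unity, and
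consider the finitely many polynomials in~$y$ given by
\begin{equation}
  \label{eqn:differences}
  G_\ell(a,\zeta y)-G_\ell(c,y),\qquad
  (a,\zeta)\in\{0,c\}\times\mu_m^{n-1},\quad
  (a,\zeta)\ne(c,\boldsymbol1).
\end{equation}
By \eqref{eqn:orbit} and~\eqref{eqn:taylor}, none of them is zero.
Indeed, if $a=0$, then the constant term is $-g^\ell(c)\ne0$. If $a=c$,
then the linear term is a non-zero multiple of
$\sum_i(\zeta_i-1)y_i\ne0$.

\Step3
Choose $b\in(\FF^*)^{n-1}$ at which none of the
polynomials~\eqref{eqn:differences} vanishes, and let $q=F^\ell(c,b)$.
Then $(c,b)\in Z$. Any point of~$Z$ lies in~$\AA^n$ and satisfies
$y^m=b^m$, so it has the form~$(a,\zeta b)$ with $\zeta\in\mu_m^{n-1}$.
Its $y$-coordinates are non-zero, so \eqref{eqn:jacobian} gives
$a\in\{0,c\}$. Since $G_\ell(a,\zeta b)=G_\ell(c,b)$, the choice of~$b$
forces $(a,\zeta b)=(c,b)$.

Finally, the ideal of~$Z$ contains $\det J_F$ and the $y_i^m-b_i^m$. In
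the local ring at~$(c,b)$ these are unit multiples of $z-c$ and of the
$y_i-b_i$, so they generate the maximal ideal. Hence~$Z$ is reduced.
\end{proof}

For $d\ge3$, the cases $\ell=1,2$ of the next result are treated in
\cite[Sections~5--8]{IRS}. Zhang~\cite[Section~2]{Zhang} proves the
case $\ell=1$ for all $d\ge2$ by a dimension count.

\begin{proposition}
\label{proposition:injective}
Let $n,d\ge2$ and $\ell\ge1$. For general $f\in\End_d^n$, the
map~$f^\ell$ is injective on a non-empty open subset of~$\Crit_f$.
\end{proposition}

\begin{proof}
Let $Y=\End_d^n\times\PP^n$, and let $\Crit\subset Y$ be the subscheme
defined by $\det J_f(x)=0$. It has pure dimension $N+n-1$. The morphism
\[
  \Phi:\Crit\longrightarrow Y,\qquad
  \Phi(f,x)=\bigl(f,f^\ell(x)\bigr),
\]
is proper with finite fibers, hence finite. Its fiber over the
point~$(F,q)$ of Lemma~\ref{lemma:example} is one reduced point. This
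says that the map of coherent sheaves $\Ocal_Y\to\Phi_*\Ocal_{\Crit}$
is surjective modulo the maximal ideal of~$(F,q)$. By Nakayama's lemma,
it is surjective on an open neighborhood~$W$ of~$(F,q)$. Therefore
$\Phi^{-1}(W)\to W$ is a closed immersion, and in particular it is
injective.

The set~$\Phi^{-1}(W)$ is non-empty and open in~$\Crit$, so it has
dimension $N+n-1$, while its fibers over~$\End_d^n$ have dimension at
most~$n-1$. Its image in~$\End_d^n$ is thus dense and, being
constructible, contains a non-empty open set. For~$f$ in this image,
$\{x:(f,x)\in\Phi^{-1}(W)\}$ is a non-empty open subset of~$\Crit_f$ on
which~$f^\ell$ is injective.
\end{proof}

\section{Proof that PCF maps with fixed tail length are sparse}
\label{section:proof}

The last ingredient rests on the classical fact that a dominant
rational self-map of a variety of general type is birational;
see~\cite{Iitaka,KO}. We include the usual argument.

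\begin{lemma}
\label{lemma:invariant}
Let $h\in\End_e^n$ with $e\ge2$, and let $V\subseteq\PP^n$ be an
irreducible closed subvariety of positive dimension with
$h(V)\subseteq V$. Then~$V$ is not of general type.
\end{lemma}

\begin{proof}
Since~$h$ is finite, $h(V)=V$. Since $h^*\Ocal(1)=\Ocal(e)$, the
projection formula gives $\deg(h|_V)=e^{\dim V}>1$.

Suppose that~$V$ is of general type, and take~$X$ and~$r$ as in the
definition. Then~$h|_V$ induces a dominant rational map
$\phi:X\dashrightarrow X$ of the same degree. This map is defined
outside a set of codimension at least~$2$ and is generically \'etale,
so pull-back of forms is an injective linear map~$\phi^*$ from
$H^0(X,\omega_X^{\otimes r})$ to itself. That space is finite
dimensional, so~$\phi^*$ is also surjective. Every ratio of sections
therefore has the form $\phi^*\alpha/\phi^*\beta=\phi^*(\alpha/\beta)$.
These ratios generate~$\FF(X)$, so $\phi^*\FF(X)=\FF(X)$. Thus
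$\deg\phi=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:main}$]
Applying~$f$ to~\eqref{eqn:PCF} gives the same inclusion with $\ell+1$
in place of~$\ell$, so we may assume that $\ell\ge1$. Let~$U$ be the
intersection of the non-empty open sets given by
Propositions~\ref{proposition:generaltype}
and~\ref{proposition:injective}. Take $f\in U$ and put
$V=f^\ell(\Crit_f)$. The variety~$\Crit_f$ is irreducible and~$f^\ell$
is injective on a dense open subset of it. As the characteristic
is~$0$, the map $f^\ell:\Crit_f\to V$ is birational. Hence~$V$ is
irreducible, of general type, and of dimension $n-1\ge1$. For every
$k\ge1$, Lemma~\ref{lemma:invariant} with $h=f^k$ now gives
$f^k(V)\not\subseteq V$, which is to say that \eqref{eqn:PCF} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\newblock {\em Geometry of Algebraic Curves, Vol.~I}.
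\newblock Grundlehren Math. Wiss. 267. Springer-Verlag, New York, 1985.

\bibitem{DeMarco}
L.~DeMarco.
\newblock Dynamical moduli spaces and elliptic curves.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 27(2):389--420, 2018.

\bibitem{Fakhruddin}
N.~Fakhruddin.
\newblock The algebraic dynamics of generic endomorphisms of $\PP^n$.
\newblock {\em Algebra Number Theory}, 8(3):587--608, 2014.

\bibitem{FS}
J.~E. Forn{\ae}ss and N.~Sibony.
\newblock Critically finite rational maps on $\PP^2$.
\newblock In {\em The Madison Symposium on Complex Analysis}, Contemp.
Math. 137, pages 245--260. Amer. Math. Soc., Providence, RI, 1992.

\bibitem{GT}
T.~Gauthier and J.~Taflin.
\newblock Sparsity and uniformity in dynamical Manin--Mumford problems,
2026.
\newblock arXiv:2610.15169.

\bibitem{GTV}
T.~Gauthier, J.~Taflin, and G.~Vigny.
\newblock Sparsity of postcritically finite maps of $\PP^k$ and beyond:
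a complex analytic approach.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 143:1--96, 2026.

\bibitem{Hartshorne}
R.~Hartshorne.
\newblock {\em Algebraic Geometry}.
\newblock Graduate Texts in Mathematics 52. Springer-Verlag, New York,
1977.

\bibitem{Iitaka}
S.~Iitaka.
\newblock {\em Algebraic Geometry}.
\newblock Graduate Texts in Mathematics 76. Springer-Verlag, New York,
1982.

\bibitem{IRS}
P.~Ingram, R.~Ramadas, and J.~H. Silverman.
\newblock Post-critically finite maps on $\PP^n$ for $n\ge2$ are sparse.
\newblock {\em Trans. Amer. Math. Soc.}, 376:3087--3109, 2023.
\newblock arXiv:1910.11290.

\bibitem{KO}
S.~Kobayashi and T.~Ochiai.
\newblock Meromorphic mappings onto compact complex spaces of general
type.
\newblock {\em Invent. Math.}, 31:7--16, 1975.

\bibitem{OW}
M.~Olechnowicz and M.~Weinreich.
\newblock Critical loci of self-maps of projective space, 2026.
\newblock arXiv:2607.21923.

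\bibitem{Zhang}
Y.~Zhang.
\newblock A general endomorphism of $\PP^k$ has trivial iterated
centralizer, 2026.
\newblock arXiv:2609.09858.

\end{thebibliography}

\end{document}
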